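\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

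\begin{document}

\title[Fuchsian groups and real forms]{Representation Varieties of Fuchsian Groups\\ in Arbitrary Real Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the variety of Zariski-dense homomorphisms from a Fuchsian group to an almost simple real algebraic group has its expected dimension as soon as that number exceeds an absolute constant, apart from an explicit family involving quotients of $\SU(n-1,1)$ and $\SU(n-3,3)$. For the former the dimension drops by exactly $2$, and for the latter by at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a cocompact oriented Fuchsian group, with presentation
$$\langle x_1,\ldots,x_m,y_1,z_1,\ldots,y_g,z_g\mid x_1^{d_1},\ldots,x_m^{d_m},\ x_1\cdots x_m[y_1,z_1]\cdots[y_g,z_g]\rangle$$
and Euler characteristic $\chi(\Gamma)=2-2g-\sum_j(1-1/d_j)<0$. Let $G$ be a connected almost simple real algebraic group. We write $X_{\Gamma,G}$ for the variety $\Hom(\Gamma,G)$, and $X^{\epi}_{\Gamma,G}$ for the Zariski closure of the set of homomorphisms $\Gamma\to G(\bbR)$ with Zariski-dense image. Larsen and Lubotzky \cite{LL} proved that
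\begin{equation}\label{LL}
\dim X^{\epi}_{\Gamma,G}=(1-\chi(\Gamma))\dim G+O_\Gamma(\rank G)
\end{equation}
if $G$ is split, or if $G$ is compact and $\Gamma$ is not one of six triangle groups. For $G=\SU(n)$ their error term is $O_\Gamma(1)$. In this paper we replace these estimates by an exact formula. It covers all real forms and all isogeny types, in a range of ranks which does not depend on $\Gamma$.

Let $\delta_d(G)$ be the largest dimension of the conjugacy class of an element $t\in G(\bbR)$ with $t^d=1$. Elements attaining it will be called \emph{$d$-optimal}. The \emph{expected dimension} is
$$\delta(\Gamma,G):=(2g-1)\dim G+\sum_{j=1}^m\delta_{d_j}(G).$$
It is an upper bound for $\dim X^{\epi}_{\Gamma,G}$. One might guess that it is always attained in large rank. This is nearly true, but one family has to be set aside.

\begin{defn}\label{critical}
Let $G=\SU(n-q,q)/\mu_k$, where $k$ is an even divisor of $n$. Put $k_j=\gcd(k,n/d_j)$ if $d_j\mid n$ and $k_j=k$ otherwise, and let
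$$N=\lcm(k,k_1d_1,\ldots,k_md_m).$$
The pair $(\Gamma,G)$ is \emph{critical} if $\chi(\Gamma)=-1/N$ and either $q=1$, or $q=3$ and $3\mid N$. No other pair is critical.
\end{defn}

Since $\chi(\Gamma)\le-1/42$, a critical pair has $k\le N\le42$, and only finitely many $\Gamma$ occur. An example is the $(2,3,7)$ triangle group together with $\SU(n-1,1)/\{\pm1\}$, for any $n\equiv2\pmod4$.

Our main theorems are the following.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a Fuchsian group and $G$ an almost simple real algebraic group with $\delta(\Gamma,G)\ge C$. If $(\Gamma,G)$ is not critical, then
$$\dim X^{\epi}_{\Gamma,G}=\delta(\Gamma,G).$$
If it is critical with $q=1$, the dimension is $\delta(\Gamma,G)-2$. If it is critical with $q=3$, the dimension is $\delta(\Gamma,G)$ or $\delta(\Gamma,G)-2$. The hypothesis $\delta(\Gamma,G)\ge C$ holds for all $\Gamma$ once $\rank G$ exceeds an absolute constant.
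\end{thm}

For adjoint groups the answer does not depend on the real form.

\begin{thm}\label{adjoint}
There is an absolute constant $r_0$ such that, for every Fuchsian group $\Gamma$ and every adjoint simple real algebraic group $G$ of rank $r\ge r_0$, with exponents $e_1,\ldots,e_r$,
$$\dim X^{\epi}_{\Gamma,G}=(2g-1+m)\dim G-\sum_{j=1}^m\sum_{i=1}^r\bigl(1+2\lfloor e_i/d_j\rfloor\bigr).$$
\end{thm}

\begin{thm}\label{asymptotic}
For every Fuchsian group $\Gamma$ and every almost simple real algebraic group $G$,
$$\dim X^{\epi}_{\Gamma,G}=(1-\chi(\Gamma))\dim G+\varepsilon(G)\Bigl(\sum_{d_j\text{ even}}\frac1{d_j}\Bigr)\rank G+O_\Gamma(1).$$
Here $\varepsilon(G)=-1$ if $G$ is simply connected of type $C$, $\varepsilon(G)=1$ for the other groups of types $B$, $C$, $D$, and $\varepsilon(G)=0$ otherwise.
\end{thm}

Thus (\ref{LL}) holds with no hypothesis on $\Gamma$ or $G$. Larsen and Lubotzky remarked that their error term might not be optimal. Theorem~\ref{asymptotic} shows that it is optimal in types $B$, $C$, $D$ when some $d_j$ is even, and that it can be replaced by $O_\Gamma(1)$ in all other cases.

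Some lower bound on $\delta(\Gamma,G)$ is necessary. For example, it follows from \cite[\S6]{LL} that the $(2,4,6)$ triangle group has no dense homomorphism to $\SO(3)$, although the expected dimension is $3$. We do not compute $C$, and we do not decide between the two values for critical pairs with $q=3$.

As in \cite{LL}, we find a non-singular point of $X_{\Gamma,G}$ and deform it to a dense homomorphism. There the starting point factors through a small subgroup of $G$, which limits both the real form and the classes of the images of the $x_j$. We choose these classes first, with eigenvalues spread uniformly around the circle, and obtain the starting point from a stable Higgs bundle on the orbifold attached to $\Gamma$. The drop in dimension for critical pairs comes from Toledo's rigidity theorem \cite{To}.

Among earlier results for real groups, Kishore \cite{Ki} extended (\ref{LL}) to $\SO(p,q)$ with $p$ and $q$ both large. The expression in Theorem~\ref{adjoint} comes from the principal homomorphism. It appears for certain compact adjoint groups in \cite[\S5]{LL} and, for triangle groups, in the work of Larsen, Lubotzky and Marion \cite{LLM1,LLM2}. For split adjoint groups it corresponds to the dimension of the Hitchin component \cite{ALS}. Over algebraically closed fields, $\dim X_{\Gamma,G}$ was studied through character theory by Liebeck and Shalev \cite{LS} for $g\ge2$, and by Liebeck, Shalev and Tiep \cite{LST}. Larsen, Taylor and Tiep \cite{LTT} computed it for $\GL_n$ with $n$ large, for all but finitely many $\Gamma$. These last three papers do not address which components have real points in a given real form. Over $\bbC$, the numbers $\delta_d(G)$ were computed by Lawther \cite{Law} and Marion \cite{Ma}.

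The paper is arranged as follows. The upper bound is proved in \S2, and \S3 gives a criterion for deforming to a dense homomorphism. In \S4 we choose the conjugacy classes, and in \S5 we study generic bundles with these local data. Stable Higgs bundles are constructed in \S6. Groups of large rank and small real rank, including the critical pairs, are treated in \S7. We finish the proofs in \S8.

\emph{Rank} means absolute rank, \emph{dense} means Zariski-dense, and Lie algebras are complexified unless we say otherwise. We write $G^\circ$ for the identity component of the Lie group $G(\bbR)$, $K$ for a maximal compact subgroup of $G^\circ$, $T$ for a maximal torus of $K$, and $\g=\fk\oplus\fp$ for the Cartan decomposition. Implicit constants are absolute unless a dependence is indicated. We put $\kappa=-\chi(\Gamma)$. Uniformity in $\Gamma$ rests on the inequalities
$$\kappa\ge1/42,\qquad 2g+m\le2\kappa+4\le170\kappa,$$
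which we use without comment.

\section{Upper Bounds}

If $M$ is a vector space on which $x_1,\ldots,x_m$ act, put
\begin{align*}
e(M)&:=(2g-2+m)\dim M-\sum_j\dim M^{x_j}\\
&\phantom{:}=\kappa\dim M-\sum_j\Bigl(\dim M^{x_j}-\frac{\dim M}{d_j}\Bigr).
\end{align*}
We need two results of Weil \cite{We}. First, if $M$ is a self-dual $\Gamma$-module, then $\dim H^1(\Gamma,M)=e(M)+2\dim M^\Gamma$. Second, the tangent space to $X_{\Gamma,G}$ at $\rho$ is $Z^1(\Gamma,\g)$, and if $\g^\Gamma=0$, then $X_{\Gamma,G}$ is non-singular at $\rho$, of dimension
\begin{equation}\label{local}
(2g-1)\dim G+\sum_j(\dim G-\dim\g^{\rho(x_j)}).
\end{equation}
We also use the fact that the dense homomorphisms from a finitely generated group to a connected semisimple complex group form a Zariski-open set \cite[Proposition 8.2]{AB}.

\begin{prop}\label{upper}
If $X^{\epi}_{\Gamma,G}$ is non-empty, its dimension is the largest value of (\ref{local}) at a dense $\rho\colon\Gamma\to G(\bbR)$. In particular, $\delta(\Gamma,G)-\dim X^{\epi}_{\Gamma,G}$ is even and non-negative. It vanishes if and only if some dense $\rho$ sends each $x_j$ to a $d_j$-optimal element.
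\end{prop}

\begin{proof}
A dense $\rho$ has $\g^\Gamma=0$. The real points near it form a manifold of dimension (\ref{local}), and they are all dense homomorphisms. Every component of $X^{\epi}_{\Gamma,G}$ contains such a $\rho$. Finally, semisimple conjugacy classes have even dimension.
\end{proof}

The centralizer of $T$ is a maximal torus of $G$. Choose positive roots by means of a regular element of the Lie algebra of $T$, and let $\eta$ be half the sum of the positive coroots. The Cartan involution fixes $\eta$, so $\eta$ is a rational cocharacter of $T$.

\begin{lem}\label{inT}
For every $d$, the torus $T$ contains a $d$-optimal element. If $\eta$ is a cocharacter of $G$, for instance if $G$ is adjoint, then $\eta(e^{2\pi i/d})$ is $d$-optimal and
$$\delta_d(G)=\dim G-\sum_i(1+2\lfloor e_i/d\rfloor).$$
\end{lem}

\begin{proof}
In a complex adjoint group, the centralizer of $\eta(e^{2\pi i/d})$ has dimension $\sum_i(1+2\lfloor e_i/d\rfloor)$, and this is minimal among elements of order dividing $d$; see \cite{Law} and \cite[\S2]{LLM2}. This proves the second assertion.

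The first is clear if $\dim T=\rank G$, since every class of finite order in $G(\bbC)$ then meets $T$. It is also clear if $G(\bbR)$ is connected. That is the case if $G$ is obtained by restriction of scalars from $\bbC$, or if its algebraic fundamental group has odd order. By the classification of real forms, any remaining $G$ is a quotient of a form of $\SL_{2r}/\{\pm1\}$, or of $\SO(p,q)$ with $p,q$ odd. For these groups $\eta$ is a cocharacter.
\end{proof}

\section{A Density Criterion}

In this section $G$ is absolutely almost simple. Let $t_1,\ldots,t_m\in G(\bbC)$ satisfy $t_j^{d_j}=1$. We call $(t_j)$ \emph{ample} if the following holds. Whenever $L$ is a proper reductive subgroup of $G_\bbC$, possibly disconnected, and $t_j'\in L$ is a conjugate of $t_j$ for each $j$, the orthogonal complement $\fl^\perp\subset\g$ has a self-dual $L$-submodule $M$ with $e(M)>0$. Here $x_j$ acts through $t'_j$.

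The next result is a variant of the dimension count in \cite[\S3]{LL}.

\begin{thm}\label{density}
Suppose that the image of $\rho_0\colon\Gamma\to G(\bbR)$ has reductive Zariski closure, that $\g^\Gamma=0$, and that $(\rho_0(x_j))$ is ample. Then there is a dense $\rho\colon\Gamma\to G(\bbR)$ with $\rho(x_j)$ conjugate to $\rho_0(x_j)$ for all $j$.
\end{thm}

\begin{proof}
Let $Y$ be the component of $X_{\Gamma,G}(\bbC)$ through the non-singular point $\rho_0$. The classes of the $\rho(x_j)$ are constant on $Y$. A homomorphism has image in no proper parabolic subgroup if and only if its image has reductive closure and $\g^\Gamma=0$. This condition defines an open set $Y'\subset Y$ containing $\rho_0$.

Let $L$ be a proper reductive subgroup, and let $\rho\in Y'\cap\Hom(\Gamma,L)$. By ampleness, $H^1(\Gamma,\fl^\perp)\ne0$. Hence
$$\dim Z^1(\Gamma,\fl)=\dim Y-\dim\fl^\perp-\dim H^1(\Gamma,\fl^\perp)<\dim Y-\dim G/L.$$
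So the conjugates of $Y'\cap\Hom(\Gamma,L)$ lie in a proper subvariety of $Y$. There are only countably many conjugacy classes of reductive subgroups, so $Y$ contains a dense homomorphism. The dense homomorphisms therefore form a non-empty open subset of $Y$. It meets the set of real points near $\rho_0$, which is Zariski-dense in $Y$.
\end{proof}

If $G$ is classical, let $U$ be the natural complex representation of its simply connected cover $\tilde G$, and put $n=\dim U$.

\begin{prop}\label{ample}
Let $G$ be classical, and suppose that every eigenvalue on $U$ of a lift of $t_j$ has multiplicity at most $n/d_j+D$. If $n$ is large in terms of $D$, then $(t_j)$ is ample.
\end{prop}

\begin{proof}
Replace $L$ by its inverse image in $\tilde G_\bbC$. Suppose first that $L$ preserves a decomposition $U=U_1\oplus U_2$, orthogonal in types $B$, $C$, $D$, with $0<a=\dim U_1\le n/2$. The module
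$$M=\g\cap\bigl(\Hom(U_1,U_2)\oplus\Hom(U_2,U_1)\bigr)\subset\fl^\perp$$
is self-dual. It is either $\Hom(U_1,U_2)$ or the sum of this module and its dual. As $t'_j$ has at most $d_j$ eigenvalues,
\begin{align*}
\dim\Hom(U_1,U_2)^{x_j}&=\dim\Hom(U_1,U)^{x_j}-\dim\End(U_1)^{x_j}\\
&\le a(n/d_j+D)-a^2/d_j.
\end{align*}
Hence $e(\Hom(U_1,U_2))\ge\kappa a(n-a)-maD>0$.

If there is no such decomposition, we claim that $\dim L\le\frac12\dim G+O(n)$. If $U$ is reducible under $L$, it is a sum of two isotropic submodules, and $\dim L\le n^2/4$. Otherwise its irreducible constituents under the identity component $L^\circ$ all have the same dimension $b$. If $b\le n/2$, then $\dim L\le nb$ in type $A$. In the other types $U$ is an orthogonal sum of constituents and dual pairs of constituents, so $\dim L\le n(b+1)/2$. If $b=n$, then $L^\circ$ is semisimple. If it is not almost simple, it preserves a tensor decomposition, and $\dim L\le n^2/4+4$. If it is almost simple, Weyl's dimension formula gives $\dim L=O(n)$, unless $L^\circ$ is $\SO_n$ or $\Sp_n$ inside $\SL_n$. This proves the claim.

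By hypothesis, $\dim\g^{x_j}\le\dim G/d_j+O_D(n)$. By \cite[Lemma 2.4]{LL}, an automorphism of order dividing $d$ of a reductive group $L$ has a fixed group of dimension at least $\dim L/d-\frac32\rank L$. Therefore
$$e(\fl^\perp)\ge\kappa(\dim G-\dim L)-O_D(mn)>0.\qedhere$$
\end{proof}

\section{Uniform Spectra}

From here to the end of \S7, $G$ is absolutely almost simple and classical, and $n$ is larger than a suitable absolute constant. Under the inverse image of $K$ in $\tilde G(\bbR)$, we have $U=V\oplus W$, with $p=\dim V\ge q=\dim W$. Up to isogeny there are three cases.
\begin{enumerate}
\item[(a)] $G$ is compact, $\SL_n(\bbR)$, or $\SL_{n/2}(\mathbb H)$. Here $W=0$.
\item[(b)] $G$ is $\SU(p,q)$, $\SO(p,q)$, or $\Sp(p/2,q/2)$, with $q\ge1$. In the first case $\fp=\Hom(W,V)\oplus\Hom(V,W)$. In the other two, $V$ and $W$ are both orthogonal or both symplectic, and $\fp\cong\Hom(W,V)$; the second component is, up to sign, the transpose of the first.
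\item[(c)] $G$ is $\Sp_n(\bbR)$ or $\SO^*(n)$. Here $W=V^*$, and $\fp$ is $S^2V\oplus S^2V^*$ or $\wedge^2V\oplus\wedge^2V^*$.
\end{enumerate}
We call $G$ \emph{unitary} if it is $\SU(p,q)/\mu_k$ for some $q\ge0$ and $k\mid n$.

Let $\Lambda$ be the cocharacter lattice of $T$, in the standard coordinates. A vector $\xi\in d^{-1}\Lambda$ defines $t=\exp(2\pi i\xi)\in T$ with $t^d=1$, together with a lift $\tilde t$ to $\tilde G$. Then $\tilde t^d$ acts on $U$ as a scalar $e^{2\pi ic}$. We call $c\in\bbR/\bbZ$ the \emph{twist}. The \emph{spectrum} is the multiset of $\theta\in\bbR/\bbZ$ for which $e^{2\pi i\theta}$ is an eigenvalue of $\tilde t$. It lies in the $d$-element set $\Theta=\{\theta:d\theta=c\}$. If $n_\theta$ denotes the multiplicity of $\theta$, then
\begin{equation}\label{centralizer}
\dim\g^t=\sum n_\theta^2-1\qquad\text{or}\qquad\dim\g^t=\tfrac12\sum n_\theta^2\mp\tfrac12(n_0+n_{1/2}).
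\end{equation}
The first formula applies in type $A$. The second has the minus sign in types $B$, $D$ and the plus sign in type $C$. Let $\Phi$ be the least sum of squares of $d$ integers with sum $n$.

A multiset of size $s$ in $\Theta$ is \emph{$D$-uniform} if any $\ell$ consecutive points of $\Theta$ have total multiplicity within $D$ of $\ell s/d$. It is \emph{uniform} if this holds with an absolute constant $D$.

\begin{lem}\label{unitary}
Let $G=\SU(p,q)/\mu_k$ and $c\in\frac1k\bbZ/\bbZ$. The least value of $\sum n_\theta^2$ among elements of twist $c$ is attained by an element of $T$ with uniform spectrum. It is $\Phi+2$ if $d\mid n$ and $\frac nd(c+\frac{d-1}2)\ne0$ in $\bbR/\bbZ$, and it is $\Phi$ otherwise.
\end{lem}

\begin{proof}
We need a multiset in $\Theta$ of size $n$ and sum $0$. As $nc=0$, the sum always lies in $\frac1d\bbZ/\bbZ$.

Suppose that $n\equiv s\pmod d$ with $0<s<d$, and identify $\Theta$ with $\bbZ/d\bbZ$. Take each point $\lfloor n/d\rfloor$ times, and add the $s$ points $\lfloor id/s\rfloor$, $0\le i<s$. These extra points are distinct and lie in $[0,d-2]$. They remain distinct if we increase the last $u$ of them by $1$, for any $0\le u<s$, and then translate them all by a common amount. These operations give uniform multisets with every possible sum.

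If $d\mid n$, only the constant multiplicity $n/d$ gives $\Phi$, and the corresponding sum is $\frac nd(c+\frac{d-1}2)$. If this is non-zero, we correct it by moving one eigenvalue. That gives the next smallest value, $\Phi+2$.
\end{proof}

Consequently, if $k$ is odd, the twist $0$ gives a $d$-optimal element. If $k$ is even, the twists of $d_j$-optimal elements are exactly the
\begin{equation}\label{twists}
c_j\in\frac{d_j-1}2+\frac1{k_j}\bbZ,
\end{equation}
with $k_j$ as in Definition~\ref{critical}.

\begin{lem}\label{selfdual}
If $G$ is not unitary, then $T$ contains a $d$-optimal element with uniform spectrum and twist $c\in\{0,\frac12\}$. If $d$ is odd, we can take $c=0$. If $d$ is even, we can arrange that $c=0$ in simply connected type $C$, that $c=\frac12$ in adjoint type $C$, and that in types $B$, $D$ either $c=0$ or $n=O(d)$.
\end{lem}

\begin{proof}
The spectrum consists of $\pm\xi_1,\ldots,\pm\xi_r$ and at most two zeros. The lattice $\Lambda$ lies in $\bbZ^r\cup(\frac12+\bbZ)^r$ and contains all integer vectors with even sum. Start with a $d$-optimal element given by Lemma~\ref{inT}, taking $\xi=\eta/d$ in adjoint type $C$. If $d$ is odd, replacing $\xi$ by $(d+1)\xi$ makes $c=0$ without changing $t$.

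Moving two coordinates from $\pm\theta$ to $\pm\theta'$ changes $d\xi$ by an integer vector with even sum. It changes $\sum n_\theta^2$ by $8(n_{\theta'}-n_\theta)+O(1)$. By optimality and (\ref{centralizer}), the multiplicities therefore differ from one another by $O(1)$. If $d$ is bounded, this already gives uniformity.

In general, divide the points of $\Theta\cap(0,\frac12)$ alternately into two classes. Permuting the multiplicities within a class, and symmetrically on its negative, changes $d\xi$ by a vector in $(2\bbZ)^r$ and preserves (\ref{centralizer}). A list of numbers with sum zero can be ordered so that no partial sum is larger in absolute value than the largest term: at each step, choose a term whose sign is opposite to that of the current sum. Apply this in each class to the multiplicities minus their mean. If $\nu$ is the average of the two means, any $\ell$ consecutive points of $\Theta$ now have total multiplicity $\ell\nu+O(1)$. Taking $\ell=d$ gives $\nu=n/d+O(1/d)$, so the spectrum is uniform. The twist has not changed.

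In simply connected type $C$ we have $\Lambda=\bbZ^r$, so $c=0$. Finally, suppose that $G$ is of type $B$ or $D$, that $d$ is even, and that $c=\frac12$. Then $n=2r$ and $\dim\g^t\ge\Phi/2$. One of the vectors $(u,1,2,\ldots,r-1)/d$, $u\in\{0,1\}$, lies in $d^{-1}\Lambda$. Its spectrum differs in $O(1)$ places from $n$ consecutive multiples of $1/d$, so its centralizer has dimension $\Phi/2-n/d+O(1)$. Optimality of $t$ gives $n/d=O(1)$.
\end{proof}

We may permute the coordinates of $\xi$ and, if $G$ is not unitary, change an even number of signs. These \emph{rearrangements} preserve $\Lambda$ and the class of $t$ in $G(\bbC)$.

\begin{lem}\label{split}
An element with uniform spectrum has a rearrangement whose spectra on $V$ and $W$ are both uniform.
\end{lem}

\begin{proof}
List the coordinates in circular order if $G$ is unitary, and by their distance from $\bbZ$ otherwise. In case (b), suppose that $s$ of the $r$ coordinates belong to $W$. Give $W$ those in the positions $\lceil ir/s\rceil$, $1\le i\le s$. In case (c), reduce the coordinates to $[-\frac12,\frac12]$ and make their signs alternate, with at most one exception.
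\end{proof}

\section{Generic Bundles}

Let $\Gamma$ act on the upper half-plane $\cH$, with $x_j$ a rotation through $2\pi/d_j$. Bundles on the orbifold $\cX=[\cH/\Gamma]$ are $\Gamma$-equivariant holomorphic bundles on $\cH$. An ordinary point $P_0$ has degree $1$, the $j$th cone point $P_j$ has degree $1/d_j$, and the canonical bundle $\omega$ has degree $\kappa$. We abbreviate $F\otimes\omega$ to $F\omega$.

Since $V$ and $W$ may be only projective representations of $K$, we also use \emph{twisted} vector bundles. These are equivariant under a central extension of $\Gamma$ by a finite group of roots of unity, which acts by scalars. If $A$ and $B$ belong to the same extension, then $\Hom(A,B)$ is an ordinary bundle on $\cX$. A twisted bundle has a spectrum at each $P_j$, defined by a chosen lift of $x_j$. The extension splits over a subgroup of finite index, so degrees and semistability can be defined on a compact Riemann surface covering $\cX$. In particular, tensor products of semistable bundles are semistable. We write $\mu$ for degree divided by rank. The \emph{slopes} of a bundle are those of its Harder--Narasimhan quotients.

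For an ordinary bundle $F$, let $\age_j(F)$ be the sum of its spectrum at $P_j$, with representatives taken in $[0,1)$. The Riemann--Roch formula is
$$\chi(F)=\deg F+(1-g)\rank F-\sum_j\age_j(F).$$
If $F$ is self-dual, this says $\chi(F)=-e(F)/2$, where $e(F)$ is computed from the fibers at the cone points. Let $A$ and $B$ have ranks $a$ and $b$, and let $B$ have $D$-uniform spectra. Then
\begin{align}
\chi(\Hom(A,B))&=ab\bigl(\mu(B)-\mu(A)-\kappa/2\bigr)+O_D(\kappa a),\label{hom}\\
\chi(\End A)&\ge-\kappa a^2/2.\label{end}
\end{align}
Indeed, by summation by parts, each eigenvalue of $A$ contributes an amount within $D$ of $b(1-1/d_j)/2$ to $\age_j\Hom(A,B)$. The second inequality follows from $\dim\End(A)^{x_j}\ge a^2/d_j$. If $A\otimes A$ is an ordinary bundle, comparing degrees, ranks and ages gives
\begin{equation}\label{sym}
|\chi(S^2A)-\chi(\wedge^2A)|\le2|\deg A|+O(\kappa a).
\end{equation}
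Finally, if all slopes of $F$ are at most $\nu$, where $\nu\ge0$, then $F(-(\lfloor\nu\rfloor+1)P_0)$ has no sections. Hence
\begin{equation}\label{sections}
h^0(F)\le(\nu+1)\rank F.
\end{equation}

The next lemma is a standard device in the study of bundles on curves; compare \cite{Lau}, and \cite{TW} for its use with products of conjugacy classes in compact groups. We write $E(Z)$ for the bundle with fiber $Z$ associated to a principal bundle $E$.

\begin{lem}\label{generic}
Let $H$ be a connected reductive complex group, and fix finitely many smooth quasi-projective $H$-varieties. Every $H$-bundle $E_0$ on $\cX$ has a deformation $E$ with the following property. For each of these varieties $Z$ and each section $s$ of $E(Z)$, the map
$$H^1(\cX,E(\fh))\to H^1(\cX,s^*T_{E(Z)/\cX})$$
is zero. We may also require of $E$ any open condition satisfied by $E_0$.
\end{lem}

\begin{proof}
The stack of $H$-bundles on $\cX$ is algebraic and smooth \cite{BS,He}. So $E_0$ belongs to a family over a smooth irreducible variety $S$ whose Kodaira--Spencer maps are all surjective. By the theory of Hilbert schemes on a finite cover of $\cX$, the pairs consisting of a point of $S$ and a section are parametrized by countably many $S$-schemes of finite type. By generic smoothness, we can stratify these so that each stratum is either smooth over $S$ or does not dominate $S$. Take a point of $S$ outside the images of the non-dominant strata. There every section extends along every first-order deformation of the bundle. The displayed map gives the obstruction to such an extension, so it vanishes.
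\end{proof}

We call such an $E$ \emph{generic}. Its local monodromies, and the degrees of its associated bundles, are those of $E_0$. If $H$ is transitive on the components of $Z$, then $E(\fh)$ maps onto $s^*T_{E(Z)/\cX}$, and the latter has $H^1=0$. For $H=K_\bbC$, our list of varieties consists of $\fp$ and the ordinary and isotropic Grassmannians of $V$ and $W$. We keep the letters $U,V,W$ for the associated twisted bundles.

\begin{prop}\label{subbundles}
Let $E$ be a generic $K_\bbC$-bundle such that $V$ has $D$-uniform spectra, and let $p$ be large in terms of $D$. Let $A\subset V$ be a subbundle of rank $a$.
\begin{enumerate}
\item Assume that $A$ is isotropic if $V$ is orthogonal or symplectic. Then
$$\deg A-a\mu(V)\le-\frac{2\kappa}5\cdot\frac{a(p-a)}p.$$
\item The vector bundle $V$ is semistable.
\item For every $A$, we have $h^1(\Hom(A,V/A))\le(\kappa+1)a^2$.
\end{enumerate}
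The same statements hold with $W$ and $q$ in place of $V$ and $p$.
\end{prop}

\begin{proof}
(1) Dualizing if necessary, assume $0<a\le p/2$. Put $\Delta=\deg A-a\mu(V)$. Subtracting (\ref{end}) from (\ref{hom}) gives
$$\chi(\Hom(A,V/A))\le-p\Delta-\kappa a(p-a)/2+O_D(\kappa a).$$
If $V$ carries no form, genericity shows that the left side is non-negative.

Otherwise $\Delta=\deg A$. The tangent bundle $F$ of the isotropic Grassmannian along $A$ is an extension of $F_1$ by $\Hom(A,A^\perp/A)$, where $F_1$ is one of $S^2A^*$ and $\wedge^2A^*$. Let $F_2$ be the other. Since $H^1(F)=0$, both $\chi(F)$ and $\chi(F_1)$ are non-negative. By (\ref{sym}),
$$\chi(\Hom(A,V/A))=\chi(F)+\chi(F_2)\ge-2|\Delta|-O(\kappa a).$$
In either case $p\Delta-2|\Delta|\le-\kappa a(p-a)/2+O_D(\kappa a)$, and (1) follows for large $p$.

(2) This follows from (1), since the maximal destabilizing subbundle of an unstable orthogonal or symplectic bundle is isotropic.

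(3) If there is no form, the group vanishes. Otherwise its Serre dual consists of the sections $\psi$ of $\Hom(V/A,A)\omega\subset\End(V)\omega$. Genericity says that every such $\psi$ has zero skew-adjoint part. So $\psi$ is self-adjoint with image in $A\omega$, and it kills $A^\perp$. Now apply (\ref{sections}) to $\Hom(V/A^\perp,A)\omega$, a subbundle of rank $a^2$ of the semistable bundle $\End(V)\omega$.
\end{proof}

We also need some bundles of small rank.

\begin{lem}\label{smallrank}
If $r$ is prime to $N_0=\lcm(d_1,\ldots,d_m)$, there are stable bundles on $\cX$ of rank $r$ and of every degree in $\frac1{N_0}\bbZ$.
\end{lem}

\begin{proof}
At a cone point of order $d$, prescribe the spectrum
$$\theta_i=\frac{\lfloor id/r\rfloor}d=\frac ir-\frac{u_i}{rd},\qquad0\le i<r.$$
The $u_i$ are a permutation of $0,\ldots,r-1$. Let $F$ be a deformation of a sum of line bundles with these spectra, generic with respect to the Grassmannians. Let $A\subset F$ have rank $a$, with $0<a<r$. Write its spectrum as $(\theta_i)_{i\in I}$, using the smallest indices when values are repeated. With braces denoting fractional parts, for $i\in I$ and $i'\notin I$ we have
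$$\{\theta_{i'}-\theta_i\}=\Bigl\{\frac{i'-i}r\Bigr\}-\frac{u_{i'}-u_i}{rd}.$$
Summed over all such pairs, the first terms give $a(r-a)/2$, while $\sum(u_{i'}-u_i)\le a(r-a)r/2$. So $\Hom(A,F/A)$ has age at least $a(r-a)(1-1/d)/2$. Hence
$$0\le\chi(\Hom(A,F/A))\le a(r-a)\bigl(\mu(F/A)-\mu(A)-\kappa/2\bigr),$$
and $F$ is stable. The degree of the initial sum can be changed by any integer. Tensoring with line bundles changes it by any element of $\frac r{N_0}\bbZ$. Together these generate $\frac1{N_0}\bbZ$.
\end{proof}

\section{The Higgs Bundle Method}

A \emph{Higgs bundle} is a $K_\bbC$-bundle $E$ on $\cX$ with a section $\phi$ of $E(\fp)\omega$. In cases (b) and (c), $\phi$ has components
$$\gamma\colon W\to V\omega,\qquad\beta\colon V\to W\omega,$$
as in the work of Bradlow, Garc\'ia-Prada and Gothen \cite{BGG}.

A non-zero $\sigma\in i\operatorname{Lie}(K)$, together with a reduction of $E$ to the parabolic subgroup of $K_\bbC$ defined by $\sigma$, gives an increasing filtration $(U_t)_{t\in\bbR}$ of $U$, indexed by the eigenvalues of $\sigma$. The Higgs bundle is \emph{stable} if $\int\deg U_t\,dt<0$ whenever $\phi$ preserves such a filtration. If $V$ and $W$ are orthogonal or symplectic, each step is isotropic or is the orthogonal of an isotropic step, which has the same degree. So stability follows from this condition:
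\begin{enumerate}
\item[(S)] Let $A\subset V$ and $B\subset W$ be subbundles, isotropic if $V$ and $W$ are orthogonal or symplectic. If $A\oplus B$ is $\phi$-invariant and different from $0$ and $U$, then $\deg A+\deg B<0$.
\end{enumerate}

We use the Hitchin--Kobayashi correspondence for real groups \cite{GGM}, in the equivariant form proved by Garc\'ia-Prada and Wilkin \cite{GW}.

\begin{thm}[\cite{GGM,GW}]\label{HK}
If $(E,\phi)$ is stable, then $E$ has a reduction to $K$ which solves Hitchin's equation. The associated flat connection has reductive monodromy $\rho_0\colon\Gamma\to G^\circ$, and $\rho_0(x_j)$ is conjugate to the local monodromy of $E$ at $P_j$.
\end{thm}

Moreover, a flat section of the adjoint bundle is parallel for the $K$-connection and commutes with $\phi$; see \cite[\S1]{Si}.

We say that a tuple $(t_j)$ is \emph{realized} if there is a dense $\rho\colon\Gamma\to G(\bbR)$ with each $\rho(x_j)$ conjugate to $t_j$ in $G(\bbC)$. For the rest of this section, the $t_j=\exp(2\pi i\xi_j)\in T$, with $\xi_j\in d_j^{-1}\Lambda$, have uniform spectra on $U$. By Proposition~\ref{ample}, they form an ample tuple.

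\begin{prop}\label{realize}
If $E$ is generic with local monodromies $t_j$, and $(E,\phi)$ is stable for some $\phi$, then $(t_j)$ is realized.
\end{prop}

\begin{proof}
By Theorems~\ref{HK} and~\ref{density}, it suffices to show that the real adjoint bundle has no non-zero flat section. The $\fk$- and $\fp$-components of such a section are parallel and commute with $\phi$. If the $\fk$-component $s$ were non-zero, then $is$ and $-is$ would give $\phi$-invariant filtrations with opposite values of $\int\deg U_t\,dt$. This contradicts stability.

Suppose that the $\fp$-component $s$ is non-zero. Let $L\subset G_\bbC$ be the centralizer of its value at a point, a proper reductive subgroup. Then $E$ reduces to $K_\bbC\cap L$. We have $\fl^\perp=[s,\fp]\oplus[s,\fk]$, and $\operatorname{ad}s$ is an isomorphism between these summands. The bundle $E([s,\fk])$ is a quotient of $E(\fk)$ and a direct summand of $E(\fp)$. By Lemma~\ref{generic} with $Z=\fp$, it has $H^1=0$. Hence $H^1(E(\fl^\perp))=0$. Every self-dual $L$-submodule $M$ of $\fl^\perp$ is a direct summand, so $e(M)=-2\chi(E(M))\le0$. This contradicts ampleness.
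\end{proof}

Our starting bundles will mostly come from $T$. Given $\xi_0\in\Lambda$, let $E_\xi$ be the $T_\bbC$-bundle which attaches to a character $\lambda$ the line bundle
$$\mathcal O\Bigl(\lambda(\xi_0)P_0+\sum_j\lambda(d_j\xi_j)P_j\Bigr).$$
Its local monodromies are the $t_j$. For this bundle, $U$ is a sum of twisted line bundles, whose degrees are the values of the weights of $U$ at $\xi_0+\xi_1+\cdots+\xi_m$.

We also use an elementary fact, which goes back to Flanders \cite{Fl}. If $\gamma$ has maximal rank $r$ in a linear space of $p\times q$ matrices, then every $\gamma'$ in the space maps $\ker\gamma$ into $\operatorname{im}\gamma$. (Look at the linear terms in $z$ of the minors of $\gamma+z\gamma'$ of size $r+1$.) In particular, the space has dimension at most $r(p+q)$.

\begin{prop}\label{largeq}
There is an absolute constant $q_0$ such that $(t_j)$ is realized if $q=0$ or $q\ge q_0$.
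\end{prop}

\begin{proof}
By Lemma~\ref{split}, we may assume that the spectra on $V$ and $W$ are uniform. If $K$ is semisimple, then $\deg V=\deg W=0$. By Proposition~\ref{subbundles}, a generic deformation of $E_\xi$ then satisfies (S) with $\phi=0$.

Otherwise $G$ is unitary and non-compact, or we are in case (c). Write $\fp=\fp^+\oplus\fp^-$, with $\fp^+\subset\Hom(W,V)$ and $\fp^-$ its dual. Changing $\xi_0$ lets us change $\deg W$ by any even integer, so we may assume $|\deg V|=|\deg W|\le1$. Let $E$ be a generic deformation of $E_\xi$. The bundles $E(\fp^\pm)$ are semistable, with slopes of absolute value at most $2/q$. For large $q$, Serre duality, (\ref{hom}) and (\ref{sym}) give
$$h^0(E(\fp^\pm)\omega)\ge-\chi(E(\fp^\mp))\ge\frac\kappa4\dim\fp^\pm\ge\frac{\kappa pq}{12}.$$
By (\ref{sections}), these sections generate a subsheaf of rank at least
$$\frac{\kappa pq}{12(\kappa+2)}\ge\frac{pq}{1020}.$$
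Evaluating at a general point, we see that $\gamma$ and $\beta$ can be chosen with generic rank at least $q/2040$.

Let $A$ and $B$ be as in (S), with ranks $a$ and $b$, and put
$$u=\min(a,p-a)+\min(b,q-b).$$
Proposition~\ref{subbundles} gives
$$\deg A+\deg B\le|a/p-b/q|-\kappa u/5.$$
If $a/p$ and $b/q$ are both at most $\frac12$, or both greater than $\frac12$, then $u>0$ and the right side is at most $u(1/q-\kappa/5)$. Otherwise $\phi$-invariance shows that $\gamma$ or $\beta$ has rank at most $u$, and the right side is at most $1-\kappa q/10200$. Both bounds are negative for large $q$, so Proposition~\ref{realize} applies.
\end{proof}

From now on $q_0>3$ is fixed, and the lower bound on $n$ and the implicit constants may depend on it.

\begin{prop}\label{smallq}
Let $1\le q<q_0$. Suppose that there is a $K_\bbC$-bundle with local monodromies $t_j$ for which all slopes of $W$ lie in $[-\kappa/3,\kappa/3]$. Then $(t_j)$ is realized.
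\end{prop}

\begin{proof}
We are in case (b). The condition on $W$ is open, so we may take the bundle to be generic. The spectra of $V$ are obtained from those of $U$ by removing $q$ points. So Proposition~\ref{subbundles} applies to $V$, and $\mu(V)=O(\kappa/p)$.

Let $\gamma\colon W\to V\omega$ have the largest possible generic rank. We claim that it is injective. Suppose that $B=\ker\gamma\ne0$. Put $I=W/B$, and let $A\omega\subset V\omega$ be the saturation of the image. The slopes of $I$ and $A\omega$ lie between $-\kappa/3$ and $\mu(V)+\kappa$. The slopes of $B$ are at most $\kappa/3$ and its degree is $O(\kappa)$, so they too are $O(\kappa)$. By (\ref{sections}) and Serre duality,
$$h^0(\Hom(B,A\omega))=O(\kappa),\qquad h^1(\Hom(I,A\omega))=O(\kappa).$$
The sheaf $\Hom(I,(V/A)\omega)$ contains $\Hom(A,V/A)$ with torsion quotient. So Proposition~\ref{subbundles}(3) and the second estimate give
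$$h^1(\Hom(I,V\omega))=O(\kappa).$$
By the maximality of the rank of $\gamma$, every map $W\to V\omega$ sends $B$ into $A\omega$. Hence
$$h^0(\Hom(W,V\omega))\le h^0(\Hom(I,V\omega))+O(\kappa).$$
The last two estimates imply $\chi(\Hom(B,V\omega))\le O(\kappa)$. But (\ref{hom}) gives
$$\chi(\Hom(B,V\omega))\ge p(\kappa-\kappa/3-\kappa/2)-O(\kappa).$$
This is a contradiction for large $p$, and the claim follows.

In the unitary case, the same argument for the dual bundles gives a generically surjective $\beta$. In the other cases $\beta$ is determined by $\gamma$, and it is automatically generically surjective.

Now let $A$ and $B$ be as in (S), with ranks $a$ and $b$. Then $b\le a$ and $q-b\le p-a$. Passing to annihilators in the unitary case, we may assume $a\le p/2$. Then $a\ge1$, and
$$\deg A+\deg B\le a\kappa\Bigl(O(1/p)-\frac25\cdot\frac{p-a}p\Bigr)+\frac{b\kappa}3.$$
If $a\le p/10$, this is negative because $b\le a$ and $\frac9{25}>\frac13$. If $a>p/10$, it is negative because $b<q_0$. So Proposition~\ref{realize} applies.
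\end{proof}

\section{Groups of Small Real Rank}

In this section we are in case (b), with $1\le q<q_0$. We look for bundles satisfying the hypothesis of Proposition~\ref{smallq}. Let $\Theta_j$ be the set $\Theta$ attached to $t_j$.

\begin{lem}\label{lines}
Let the $t_j\in T$ have uniform spectra. Suppose that $\theta_0,\ldots,\theta_m$ are real numbers such that
\begin{enumerate}
\item some element of $\Lambda$ has all coordinates congruent to $\theta_0$ modulo $\bbZ$;
\item for $j\ge1$, the number $\theta_j$ is within $O(1/n)$ of $\Theta_j$;
\item $|\theta_0+\cdots+\theta_m|\le\kappa/4$.
\end{enumerate}
Then $(t_j)$ is realized.
\end{lem}

\begin{proof}
If the spectrum of $t_j$ is $D$-uniform, any $\lceil(2q+D+2)d_j/n\rceil$ consecutive points of $\Theta_j$ have total multiplicity at least $2q+2$. They span an arc of length $O(1/n)$. After a rearrangement, the coordinates of $\xi_j$ belonging to $W$ are therefore $\theta_j+O(1/n)$ modulo $\bbZ$.

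Take $\xi_0$ as in (1). We can change its $W$-coordinates by arbitrary integers, compensating in a $V$-coordinate. So we can arrange that, for the bundle $E_\xi$, each line bundle summand of $W$ has degree $0$ or $\pm(\theta_0+\cdots+\theta_m)+O(m/n)$. For large $n$, Proposition~\ref{smallq} applies.
\end{proof}

\begin{prop}\label{noncritical}
If $(\Gamma,G)$ is not critical, some tuple of $d_j$-optimal elements is realized.
\end{prop}

\begin{proof}
Suppose that $G$ is of type $B$ or $D$, simply connected of type $C$, or unitary with $k$ odd. Then Lemmas~\ref{unitary} and~\ref{selfdual} allow us to take every $\theta_j=0$ in Lemma~\ref{lines}.

There remain the unitary groups with $k$ even and the adjoint groups of type $C$. For the latter put $k=2$ and $k_j=1$, and define $N$ by the formula in Definition~\ref{critical}. In both cases, every twist (\ref{twists}) belongs to a $d_j$-optimal element with uniform spectrum, and $\theta_0$ can be any element of $\frac1k\bbZ$. As $d_j\theta_j$ runs through the values (\ref{twists}), the sums $\theta_0+\cdots+\theta_m$ fill the set
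\begin{equation}\label{degrees}
\sum_j\frac{d_j-1}{2d_j}+\frac1N\bbZ=\frac\kappa2+\frac1N\bbZ.
\end{equation}
Now $N\kappa$ is a positive integer. If it is at least $2$, this set meets $[-\kappa/4,\kappa/4]$, and Lemma~\ref{lines} applies.

Assume then that $\kappa=1/N$. It follows that $N=\lcm(d_1,\ldots,d_m)$, and that $N$ is even and at most $42$. Choose optimal $t_j$ with uniform spectra and twists $(d_j-1)/2$. As $n$ is large, every point of $\Theta_j$ has multiplicity at least $q$.

We first construct a flat twisted bundle of rank $2$. Choose $\alpha_j=b_j/d_j\in[\frac14,\frac12]$, where the integer $b_j$ is odd if $d_j$ is even. There is a homomorphism $\Gamma\to\SO(3)$ sending each $x_j$ to a rotation through $2\pi\alpha_j$. For $g\ge1$, this holds because every rotation is a commutator. For $g=0$ we have $m\ge3$. As their axes vary, the product of two rotations with given angles in $[\pi/2,\pi]$ takes every angle in $[\pi/2,\pi]$, so the assertion follows by induction. Pulling back $\SU(2)$ gives a central extension of $\Gamma$ by $\{\pm1\}$, in which the $x_j$ have lifts of twist $(d_j-1)/2$. It also gives a semistable twisted bundle $R$ of rank $2$ with trivial determinant. Tensoring a line subbundle of $R$ with ordinary line bundles, we obtain twisted line bundles with any prescribed spectra in the $\Theta_j$.

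If $q$ is even, as it is in type $C$, put $W=R^{\oplus q/2}$. Suppose that $q$ is odd. No Fuchsian group has $\kappa=1/30$, since the two smallest values of $\kappa$ are $1/42$ and $1/24$. So $3$ or $5$ is prime to $N$. As the pair is not critical, there is an $r\in\{3,5\}$ prime to $N$ with $r\le q$. Tensor the bundles of Lemma~\ref{smallrank} with a fixed twisted line bundle. Their slopes fill a coset of $\frac\kappa r\bbZ$, so one of them, say $R'$, has $|\mu(R')|\le\kappa/6$. Put $W=R'\oplus R^{\oplus(q-r)/2}$.

Let $V$ be a sum of twisted line bundles carrying the rest of the spectra of the $t_j$. In type $C$ we take these in dual pairs. In the unitary case, $\det V\otimes\det W$ is an ordinary line bundle with trivial local monodromy, and we modify one summand of $V$ to make it trivial. Since $-1\in\tilde G$ maps to $1$ in $G$, the sum $V\oplus W$ defines a $K_\bbC$-bundle on $\cX$. Its local monodromies are rearrangements of the $t_j$, and Proposition~\ref{smallq} applies.
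\end{proof}

The obstruction in the next proof is a congruence for the Toledo invariant. Such invariants of orbifold groups in $\mathrm U(2,1)$ were studied by Krebs \cite{Kr}.

\begin{prop}\label{defect}
If $(\Gamma,G)$ is critical, then $\dim X^{\epi}_{\Gamma,G}$ is $\delta(\Gamma,G)$ or $\delta(\Gamma,G)-2$. If $q=1$, it is $\delta(\Gamma,G)-2$.
\end{prop}

\begin{proof}
As above, $N=\lcm(d_1,\ldots,d_m)$ is even. Choose $i$ with $N/d_i$ odd, so that $d_i$ is even. Apply Lemma~\ref{unitary} with twist $0$ for $j=i$ and twist $(d_j-1)/2$ for $j\ne i$. The resulting $t_j$ are optimal for $j\ne i$, and the class of $t_i$ has dimension at least $\delta_{d_i}(G)-2$. The possible sums $\theta_0+\cdots+\theta_m$ now form the set
$$\frac\kappa2+\frac1{2d_i}+\frac1N\bbZ=\frac1N\bbZ,$$
which contains $0$. Lemma~\ref{lines} and Proposition~\ref{upper} give the first assertion.

Now let $q=1$, so that $G(\bbR)=\SU(n-1,1)/\mu_k$. Suppose that $\rho\colon\Gamma\to G(\bbR)$ sends every $x_j$ to a $d_j$-optimal element. Choose a smooth $\rho$-equivariant map from $\cH$ to complex hyperbolic space, and pull back the tautological bundle of negative lines. This gives a smooth twisted line bundle $L$. If $\theta_j$ is its spectrum at $P_j$, then $d_j\theta_j$ is one of the twists (\ref{twists}). As $L^{\otimes k}$ is an ordinary line bundle, $k\deg L\equiv k\sum_j\theta_j\pmod\bbZ$. So $\deg L$ lies in the set (\ref{degrees}), which is $\kappa/2+\kappa\bbZ$. Hence $|\deg L|\ge\kappa/2$.

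Apply Toledo's theorem \cite{To} to a surface subgroup of finite index in $\Gamma$. In our normalization it says that $|\deg L|\le\kappa/2$, with equality only if the image of this subgroup preserves a complex geodesic. Since $n\ge3$, it follows that $\rho$ is not dense. By Proposition~\ref{upper}, the dimension is less than $\delta(\Gamma,G)$.
\end{proof}

\section{Proofs of the Main Theorems}

We first treat a fixed group $G$, of any type.

\begin{prop}\label{bounded}
For every almost simple real algebraic group $G$ there is a constant $C_G$ such that $\delta(\Gamma,G)\ge C_G$ implies $\dim X^{\epi}_{\Gamma,G}=\delta(\Gamma,G)$.
\end{prop}

\begin{proof}
Fix an element $\tau\in T$ of finite order which is regular in $G$. Choose $d$-optimal elements $\tau_d\in T$. Regular elements of order dividing $d$ are $d$-optimal, so we may assume that $\tau_d\to\tau$. Then $\tau$ and the non-central $\tau_d$ form a compact set $\Omega$ of non-central torsion elements.

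Let $t\in\Omega$. Its conjugates generate $G^\circ$, so finitely many of them generate a dense subgroup. Repeating each as often as the order of $t$ gives a tuple of conjugates with product $1$ which generates a dense subgroup. At any tuple generating a dense subgroup, the product map on the conjugacy classes is a submersion, because the annihilator of the image of its differential consists of invariants in $\g^*$. So the products of such tuples, of a fixed length, contain a neighborhood of $1$. A finite power of this neighborhood contains $T$.

By the implicit function theorem, the openness of density and the compactness of $T$, there are therefore an integer $r(t)$ and a neighborhood $\Omega_t$ of $t$ in $\Omega$ with the following property. Any $r(t)$ elements of $\Omega_t$ have conjugates which generate a dense subgroup and have any prescribed product in $T$. The same argument, starting from the relation $[y,z][z,y]=1$, gives a $g_0$ such that every element of $T$ is a product of $g_0$ commutators whose entries generate a dense subgroup.

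Cover $\Omega$ by finitely many $\Omega_t$, and let $m_0$ be the sum of the corresponding $r(t)$. If $g\ge g_0$, there is a dense homomorphism with $x_j\mapsto\tau_{d_j}$. If at least $m_0$ of the $\tau_{d_j}$ are non-central, then $r(t)$ of them lie in a single $\Omega_t$. The group $\Gamma$ does not depend on the order of the $d_j$, so we may assume that these come first. Conjugating them so as to cancel the product of the others, we again get a dense homomorphism with optimal classes. In both cases Proposition~\ref{upper} gives the equality. If neither case occurs, then $\delta(\Gamma,G)<(2g_0+m_0)\dim G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be absolutely almost simple, with rank above a suitable absolute constant. The assertions about the dimension follow from Lemmas~\ref{unitary} and~\ref{selfdual} and Propositions~\ref{upper}, \ref{largeq}, \ref{noncritical} and~\ref{defect}. Moreover, (\ref{centralizer}) and uniformity give
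$$\delta(\Gamma,G)=(1+\kappa)\dim G+O(\kappa n)>\dim G,$$
so the expected dimension tends to infinity with the rank, uniformly in $\Gamma$.

Next let $G$ be obtained by restriction of scalars from a complex group $G_1$ of large rank, with compact form $G_c$. Then $\delta_d(G)=2\delta_d(G_c)$ and $\delta(\Gamma,G)=2\delta(\Gamma,G_c)$. Let $\rho_0\colon\Gamma\to G_c(\bbR)$ be dense, with optimal classes. Its component $Y$ in $\Hom(\Gamma,G_1)$ has dimension greater than $\dim G_1$. So $Y$ contains two dense homomorphisms which are not related by an automorphism of the adjoint group. By Goursat's lemma, the pair is dense in $G_\bbC=G_1\times G_1$. Thus $Y\times Y$, which is the component of $X_{\Gamma,G}(\bbC)$ through the non-singular real point $\rho_0$, contains dense homomorphisms. As in Theorem~\ref{density}, it contains real ones, and Proposition~\ref{upper} applies.

Finitely many groups $G$ remain, and they occur in finitely many critical pairs. Take $C$ larger than their constants $C_G$ and than the expected dimensions of these pairs.
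\end{proof}

\begin{proof}[Proof of Theorem~\ref{adjoint}]
An adjoint unitary group has $k=n$, so it belongs to no critical pair when $n>42$. Now combine Theorem~\ref{main} with Lemma~\ref{inT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
With the convention $\dim\emptyset=-1$, finitely many $G$ can be absorbed in the error term. Restriction of scalars doubles every term, so we may assume that $G$ is absolutely almost simple and classical, with $n$ large in terms of $\Gamma$.

For the optimal elements of \S4 we have $\sum n_\theta^2=n^2/d+O(d)$. In types $B$, $C$, $D$, Lemma~\ref{selfdual} shows that $n_0+n_{1/2}$ is $n/d+O(1)$ if $d$ is odd. If $d$ is even, it is $0$ in adjoint type $C$ and $2n/d+O(1)$ otherwise. By (\ref{centralizer}),
$$\delta_d(G)=\Bigl(1-\frac1d\Bigr)\dim G+O(d)+\begin{cases}\varepsilon(G)\rank G/d&\text{if $d$ is even,}\\0&\text{if $d$ is odd.}\end{cases}$$
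Summing over $j$ and applying Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
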